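\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf A Shape-Dependent Limit on Distance Measurements}

{\large\bf from a Hoop Inequality for Static Clocks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf ABSTRACT}
\end{center}

\begin{quote}
Amelino-Camelia's limit $\delta L\gtrsim L_p\sqrt{L/s}$ on the measurement of a distance $L$ was derived for a homogeneous spherical device of radius $s$. Its extensions to other devices assume the hoop conjecture. I prove the required mass bound from Einstein's equations, with no spatial symmetry and no weak-field approximation. Every static, horizonless body that obeys the dominant energy condition and is surrounded by vacuum has $GM/c^2\le 282\,s_{\rm eff}$, where $s_{\rm eff}$ is a shape-dependent length no larger than its light-travel radius. The resulting limit is $\delta L\ge L_p\sqrt{L/(282\,s_{\rm eff})}$. It has the optimal scaling for round devices, and for slender ones it exceeds the earlier limit by an unbounded factor.
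\end{quote}

\section{Introduction}

A clock used to time a light echo should be heavy, so that its wave packet spreads slowly \cite{wigner}. Gravity limits how heavy it can be. Following an analysis by Ng and van Dam \cite{ng}, Amelino-Camelia \cite{ac} turned this conflict into the bound
\begin{equation}
\delta L^{tot}\gtrsim L_p\sqrt{L/s}+L_p ,
\label{old}
\end{equation}
where $L_p=\sqrt{\hbar G/c^3}$ and $s$ is the radius of the device. He took the device to be a homogeneous ball, so that the Schwarzschild radius bounds its mass, and he asked what happens without spherical symmetry.

Later work made this question more pressing. Adler {\it et al.} \cite{adler} proposed binding the clock to another body. Baez and Olson \cite{bo} attached it to a long rod and obtained $\delta L\gtrsim L_p$. Calmet, Graesser and Hsu \cite{cgh} argued that $L_p$ is a limit for any device (see \cite{hoss} for a review). In both \cite{bo} and \cite{cgh} the gravitational input is Thorne's hoop conjecture \cite{thorne}, which is used to assert $GM/c^2\lesssim s$ for a body of any shape.

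Such mass bounds are theorems in spherical symmetry \cite{buch,andr,bmo}. Beyond it, there are bounds on the size of a region in terms of its least density \cite{sy83,reiris}, and hoop inequalities for quasi-local mass in special conformally flat geometries \cite{mx}. The general conjecture is still unsettled \cite{croft}. I know of no earlier bound on the total mass of a general static body in terms of its linear size.

In this Letter I prove such a bound, and use it to improve Eq.~(\ref{old}) in two ways. Symmetry and homogeneity are removed without assuming the hoop conjecture. In addition, $s$ is replaced by a length $s_{\rm eff}\le s$, which can be arbitrarily smaller than $s$.

\section{Measurement Procedure}

The procedure is that of Refs.~\cite{wigner,ng,ac}. A freely floating device, made of a clock, a light source, a detector and whatever supports them, sends a signal to a mirror at proper distance $L$. The echo returns after a time $T$. As in Ref.~\cite{ac}, the gravity of all other bodies is neglected, and the calculable gravitational delay is not counted as an error. The quantity to be bounded is the largest spread of the center of mass of the device along the line of sight,
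\begin{equation}
\delta x_{com}=\max_{0\le t\le T}\Delta x(t),
\end{equation}
where $\Delta$ denotes the standard deviation. The error budget of Ref.~\cite{ac} is $\delta L^{tot}\ge\delta x_{com}+L_p$. Its last term has a separate origin, and I do not rederive it.

The treatment is semi-classical. The center of mass is quantized, while the device in its rest frame is a static solution of Einstein's equations,
\begin{equation}
ds^2=-N^2c^2dt^2+g .
\end{equation}
The ticking of the clock and the emission of the signal are treated as small perturbations. I assume the following.

\begin{itemize}
\item[(A)] {\it No horizon.} Space is a smooth, connected, orientable, complete three-manifold with metric $g$ and one asymptotically flat end. The lapse $N$ is smooth and positive, and tends to $1$ at infinity.
\item[(B)] {\it Isolation.} The stress-energy tensor vanishes outside a compact region $K$ with smooth boundary $\Sigma$. Neither need be connected.
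\item[(C)] {\it Dominant energy.} The energy density $\rho$ and the principal pressures obey $|p_i|\le\rho$.
\end{itemize}

Sizes will be measured with the distance $d$ of the metric $N^{-2\alpha}g$, where $\alpha=1$ or $\alpha=0$. For $\alpha=1$, $d/c$ is the least light-travel time between two points, in the time $t$ of distant clocks.\footnote{This refers to null curves of the geometry. The device need not be transparent.} This choice needs only (A)--(C). For $\alpha=0$, $d$ is proper distance, and I then also assume
\begin{itemize}
\item[(D)] $p_j+p_k\le\rho+p_i$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{itemize}
Condition (D) holds for perfect fluids obeying (C), for collisionless gases, and for every material with $|p_i|\le\rho/3$.

Let $B(x,r)$ be the closed ball for the distance $d$, and let $s$ be the radius of the smallest ball containing $\Sigma$. To take the shape into account, define
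\begin{equation}
{\cal V}(r)=\inf\Big\{\sum_j(r+t_j)^3:\ \Sigma\subset\bigcup_jB(x_j,t_j)\Big\},
\qquad
\frac1{s_{\rm eff}}=2\int_0^\infty\frac{r\,dr}{{\cal V}(r)} ,
\label{seff}
\end{equation}
where the infimum is over finite covers. Using a single ball gives ${\cal V}(r)\le(r+s)^3$, and hence
\begin{equation}
s_{\rm eff}\le s .
\end{equation}

\section{Analysis}

\subsection{Quantum Mechanics}

This step is standard, and I use the form given in Ref.~\cite{cgh}. The inertial mass $M$ of an isolated body is its Arnowitt--Deser--Misner (ADM) mass. For slow motion $x(t)=x(0)+p\,t/M$, so $[x(0),x(T)]=i\hbar T/M$. In every state, including the contractive states of Ref.~\cite{yuen}, it follows that
\begin{equation}
\Delta x(0)\,\Delta x(T)\ge\frac{\hbar T}{2M}.
\end{equation}
I show below that $N\le1$, which implies $T\ge2L/c$. Therefore
\begin{equation}
\delta x_{com}^2\ge\frac{\hbar T}{2M}\ge\frac{\hbar L}{Mc}.
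\label{qm}
\end{equation}
The first inequality is saturated by a Gaussian packet that reaches its least variance, $\hbar T/4M$, at $t=T/2$. As in Ref.~\cite{ac}, the statement concerns free evolution over the whole interval. It does not forbid a position that is sharp at one prearranged instant.

\subsection{General Relativity}

It remains to bound $M$.

\medskip
\noindent{\bf Theorem.} {\it Assume (A)--(C) if $\alpha=1$, and (A)--(D) if $\alpha=0$. Then}
\begin{equation}
\frac{GM}{c^2}\le282\,s_{\rm eff}\le282\,s .
\label{hoop}
\end{equation}
{\it If also $p_1+p_2+p_3\le\rho$, the constant can be lowered to $169$.}
\medskip

The difficulty is that parts of the device may have arbitrarily large redshift. Steps 1 and 2 show that a suitably weighted volume of a ball is nevertheless at most a universal multiple of $r^3$. Step 3 converts this into a bound on a weighted capacity of the device. Step 4 bounds the mass by that capacity.

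During the proof I set $G=c=1$. Gradients, norms, curvatures and the volume element $dV$ refer to $g$. Let $\Pi$ be the spatial stress tensor and $P=p_1+p_2+p_3$ its trace. The static Einstein equations give
\begin{equation}
\nabla^2N=4\pi(\rho+P)N,\qquad
{\rm Ric}=\frac{{\rm Hess}\,N}{N}+4\pi(\rho-P)g+8\pi\Pi,\qquad
R=16\pi\rho .
\label{ein}
\end{equation}
At infinity, in suitable coordinates \cite{beig},
\[
N=1-\frac M{|x|}+O(|x|^{-2}),\qquad
g_{ij}=\Big(1+\frac{2M}{|x|}\Big)\delta_{ij}+O(|x|^{-2}),
\]
and these expansions may be differentiated. I write
\begin{equation}
W=N^{1+\alpha},\qquad d\mu=N^{1-2\alpha}\,dV .
\end{equation}

\subsubsection*{Step 1: Focusing}

Fix a point $p$ and let $\sigma=d(p,\cdot)$. Away from the cut locus, which has measure zero, use polar coordinates $(\sigma,\omega)$ and write $d\mu=A\,d\sigma\,d\omega$. Along each minimizing geodesic from $p$,
\begin{equation}
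A(\sigma,\omega)\le\frac{\Lambda^2}{W(p)},\qquad
\Lambda=\int_0^\sigma W\,d\sigma' .
\label{focus}
\end{equation}
For $\alpha=1$ this is Raychaudhuri's focusing inequality. Comparison results of this form are known \cite{wy,bf}, and I include the derivation for completeness.

Let $\nu$, $h$, $H$ and $J$ be the unit normal, second fundamental form, mean curvature and area element of a level surface $\cal F$ of $\sigma$. These surfaces advance with normal speed $N^\alpha$. Hence $A=N^{1-\alpha}J$, and the usual variation formulas read
\begin{equation}
\partial_\sigma\ln J=N^\alpha H,\qquad
\partial_\sigma H=-\nabla^2_{\cal F}N^\alpha-N^\alpha\big(|h|^2+{\rm Ric}(\nu,\nu)\big).
\end{equation}
Put $\theta=W^{-1}\partial_\sigma\ln A$, and recall that $|h|^2\ge H^2/2$.

For $\alpha=1$ one has $\theta=H/N$. Use Eq.~(\ref{ein}), the relation $\partial_\sigma N=N\,\nu(N)$, and the identity
$\nabla^2_{\cal F}N=\nabla^2N-{\rm Hess}\,N(\nu,\nu)-H\,\nu(N)$. They give
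\[
\partial_\sigma\theta=-|h|^2-8\pi\big(\rho+\Pi(\nu,\nu)\big)\le-\tfrac12W\theta^2 .
\]

For $\alpha=0$ one has $\theta=(H+u)/N$, where $u=\nu(N)/N$. Since $\partial_\sigma u={\rm Hess}\,N(\nu,\nu)/N-u^2$, Eq.~(\ref{ein}) gives
\[
\partial_\sigma(H+u)=-|h|^2-u^2-4\pi\big(\rho-P+2\Pi(\nu,\nu)\big).
\]
The last bracket is non-negative by (D). Thus
\[
N\partial_\sigma\theta\le-\tfrac12H^2-u^2-u(H+u)=-\tfrac12(H+u)^2-\tfrac32u^2 ,
\]
and again $\partial_\sigma\theta\le-\frac12W\theta^2$.

In both cases $\theta=d\ln A/d\Lambda$ and $d\theta/d\Lambda\le-\theta^2/2$. This says that $\sqrt A$ is a concave function of $\Lambda$. Near $p$ one has $A\simeq W(p)\sigma^2$ and $\Lambda\simeq W(p)\sigma$, so Eq.~(\ref{focus}) follows.

A first consequence is that
\begin{equation}
N\le1 .
\label{lapse}
\end{equation}
Indeed, take $\alpha=1$. As $\sigma\to\infty$, $\Lambda/\sigma\to1$ uniformly along minimizing geodesics. Eq.~(\ref{focus}) then gives $\mu(B(p,r))\le(1+o(1))\,4\pi r^3/(3N(p)^2)$. Asymptotic flatness gives $\mu(B(p,r))=(1+o(1))\,4\pi r^3/3$. Comparing the two proves Eq.~(\ref{lapse}).

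\subsubsection*{Step 2: A volume bound independent of the redshift}

For every point $x$ and every $r>0$,
\begin{equation}
\mu(B(x,r))\le105\,r^3 .
\label{vol}
\end{equation}
Eq.~(\ref{focus}) with $p=x$ does not give this, because $W(x)$ may be very small. The remedy is to view the ball from another point.

Put $\ell=r/3$, and let $p$ maximize $W(z)\,e^{-d(x,z)/\ell}$. The maximum exists because this function is positive and tends to zero at infinity. With $D=d(x,p)$, one has for all $z$
\begin{equation}
W(z)\le W(p)\,e^{(d(x,z)-D)/\ell}.
\label{max}
\end{equation}
Take $y\in B(x,r)$, $y\neq p$, outside the cut locus of $p$. By the triangle inequality,
\[
d(p,y)=D-r+2\tau\qquad\mbox{for some }\tau\in[0,r].
\]
Let $z$ be the point at parameter $\sigma$ on the minimizing geodesic from $p$ to $y$. Going through $p$ gives $d(x,z)\le D+\sigma$. Going through $y$ gives $d(x,z)\le r+d(p,y)-\sigma=D+2\tau-\sigma$. Hence $d(x,z)-D\le\tau-|\sigma-\tau|$, and Eqs.~(\ref{lapse}) and (\ref{max}) imply
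\[
W(z)\le\min\big\{1,\;b\,e^{-|\sigma-\tau|/\ell}\big\},\qquad b=W(p)\,e^{\tau/\ell}.
\]
The integral of the right-hand side over all real $\sigma$ is $2\ell b$ if $b\le1$, and $2\ell(1+\ln b)$ if $b\ge1$. Both are at most $4\ell\sqrt{b/e}$. For the first use $b\le\sqrt b$, and for the second use $1+\ln v\le v$ with $v=\sqrt{b/e}$. The factor $W(p)$ now cancels in Eq.~(\ref{focus}), leaving
\[
A(y)\le16\,\ell^2e^{\tau/\ell-1}.
\]
Integrating over directions and over $d(p,y)$,
\[
\mu(B(x,r))\le4\pi\int_0^r16\,\ell^2e^{\tau/\ell-1}\,2\,d\tau
=\frac{128\pi}{27}\big(e^2-e^{-1}\big)r^3<105\,r^3 .
\]

\subsubsection*{Step 3: From volume to capacity}

Define
\begin{equation}
{\cal E}=\inf_w\int N|\nabla w|^2\,dV ,
\end{equation}
where $w$ is Lipschitz, has compact support and equals $1$ on $K$. Then
\begin{equation}
{\cal E}\le420\,s_{\rm eff}.
\label{cap}
\end{equation}
The argument is a standard one in potential theory \cite{grig}. Let $\xi(z)=d(z,K)$, which outside $K$ is the distance to $\Sigma$. If the balls $B(x_j,t_j)$ cover $\Sigma$, the balls $B(x_j,t_j+t)$ cover the set $\{0<\xi\le t\}$. Eq.~(\ref{vol}) therefore gives
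\[
\mu\{0<\xi\le t\}\le105\,{\cal V}(t).
\]
For small $\epsilon>0$ set
\[
\phi(r)=\int_{\max(r,\epsilon)}^{1/\epsilon}\frac{dt}{{\cal V}(t)}\quad(r\le1/\epsilon),
\qquad \phi(r)=0\quad(r>1/\epsilon),
\]
\[
I=\int_0^\infty\phi\,dr=\int_\epsilon^{1/\epsilon}\frac{t\,dt}{{\cal V}(t)} .
\]
The function $w=I^{-1}\int_\xi^\infty\phi\,dr$ is admissible. Since $|\nabla\xi|\le N^{-\alpha}$ almost everywhere and $(\phi^2)'=-2\phi/{\cal V}$ on $(\epsilon,1/\epsilon)$,
\[
\int N|\nabla w|^2dV\le\frac1{I^2}\int_{\xi>0}\phi(\xi)^2\,d\mu
=\frac1{I^2}\int_\epsilon^{1/\epsilon}\frac{2\phi(t)}{{\cal V}(t)}\,\mu\{0<\xi\le t\}\,dt\le\frac{210}{I}.
\]
As $\epsilon\to0$, $I\to1/(2s_{\rm eff})$, which proves Eq.~(\ref{cap}).

\subsubsection*{Step 4: From capacity to mass}

Choose $k$ so that $P\le(k-1)\rho/2$. Condition (C) allows $k=7$, and $P\le\rho$ allows $k=3$. I claim that
\begin{equation}
M\le\frac{(3+2\sqrt2)\,\gamma^2}{8\pi}\;{\cal E},\qquad\gamma={\rm arcsinh}\sqrt k .
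\label{mass}
\end{equation}
The maximum principle for $N$ bounds $M$ by the ordinary capacity, but that is not enough here. The weight $N$ makes $\cal E$ smaller than the ordinary capacity, and it is $\cal E$ that Steps 1--3 control.

I use the positive mass theorem \cite{sy79}: a complete asymptotically flat three-manifold with non-negative, integrable scalar curvature has non-negative ADM mass. Applying it to a conformally rescaled static metric is an idea of Bunting and Masood-ul-Alam \cite{bm}. The energy inequality and the auxiliary vector field used below are also known devices \cite{bi,mcc}. What is specific to the present problem is the choice (\ref{X}).

Since $R\ge0$ has compact support, the equation $-8\nabla^2\psi+R\psi=0$ has a solution with $0<\psi\le1$ and $\psi=1-\beta/|x|+O(|x|^{-2})$. The metric $\psi^4g$ is complete and scalar-flat, and has mass $M-2\beta\ge0$. Integrating by parts,
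\begin{equation}
\int\big(8|\nabla\psi|^2+R\psi^2\big)dV=32\pi\beta\le16\pi M .
\label{pmt}
\end{equation}

Take an admissible $w$ and a constant $0<q_0<1$, and define
\begin{equation}
f=\frac{\sinh(\gamma w)}{\sqrt k},\qquad q=q_0+kNf^2,\qquad X=\frac{\nabla N}{N+q}.
\label{X}
\end{equation}
Then $f=1$ on $K$, and $f=0$ near infinity. The field $X$ is Lipschitz, and its flux at infinity is $4\pi M/(1+q_0)$. Insert $|\nabla\psi|^2\ge X\cdot\nabla(\psi^2)-\psi^2|X|^2$ into Eq.~(\ref{pmt}) and integrate by parts:
\begin{equation}
16\pi M\ge\frac{32\pi M}{1+q_0}-\int\psi^2\Big[8\big({\rm div}X+|X|^2\big)-R\Big]dV .
\label{master}
\end{equation}
Direct differentiation gives
\begin{equation}
{\rm div}X+|X|^2=\frac{\nabla^2N}{N+q}-\frac{\nabla q\cdot\nabla N}{(N+q)^2}.
\label{div}
\end{equation}

The first term on the right is at most $R/8$. Outside $K$ both vanish. On $K$ one has $N+q\ge(1+k)N$, while $\nabla^2N\le2\pi(1+k)\rho N$ by Eq.~(\ref{ein}).

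For the second term, use
\[
-\nabla q\cdot\nabla N=-kf^2|\nabla N|^2-2kNf\,\nabla f\cdot\nabla N\le kN^2|\nabla f|^2 ,
\]
\[
(N+q)^2=\big[q_0+N(1+kf^2)\big]^2\ge4q_0N(1+kf^2).
\]
These give
\[
-\frac{\nabla q\cdot\nabla N}{(N+q)^2}\le\frac{N}{4q_0}\,\frac{k|\nabla f|^2}{1+kf^2}
=\frac{\gamma^2}{4q_0}\,N|\nabla w|^2 .
\]
Since $\psi^2\le1$, Eqs.~(\ref{master}) and (\ref{div}) now yield
\[
16\pi M\,\frac{1-q_0}{1+q_0}\le\frac{2\gamma^2}{q_0}\int N|\nabla w|^2dV .
\]
For $q_0=\sqrt2-1$ one has $(1+q_0)/[q_0(1-q_0)]=3+2\sqrt2$. Taking the infimum over $w$ proves Eq.~(\ref{mass}).

\medskip
Eqs.~(\ref{cap}) and (\ref{mass}) bound $M/s_{\rm eff}$ by $420\,(3+2\sqrt2)\,\gamma^2/8\pi$. For $k=7$, $\gamma^2<2.891$ and this number is below $282$. For $k=3$, $\gamma^2<1.7345$ and it is below $169$. This completes the proof of the Theorem. \hfill$\square$

\medskip
Combining Eqs.~(\ref{qm}) and (\ref{hoop}) gives the limit announced in the Introduction:
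\begin{equation}
\delta x_{com}\;\ge\;L_p\sqrt{\frac{L}{282\,s_{\rm eff}}}\;\ge\;L_p\sqrt{\frac{L}{282\,s}} .
\label{main}
\end{equation}
With the error budget of Ref.~\cite{ac}, it reads
\begin{equation}
\delta L^{tot}\ge0.059\,L_p\sqrt{L/s_{\rm eff}}+L_p .
\end{equation}

\section{Conclusion}

I close with some consequences of Eq.~(\ref{main}), and with what it leaves open.

\subsection{Classical Device}

Ref.~\cite{ac} suggested that a device can behave classically only if it is infinitely extended as well as infinitely massive. For static devices obeying (A)--(C), this is now proved. No choice of shape, internal stresses or interior geometry can make $\delta x_{com}$ arbitrarily small while $L$ and the size of the outer surface stay fixed.

The dependence on $s$ cannot be improved for round devices. Rescaling any one spherical static star gives a family with $M$ proportional to $s$, and a Gaussian packet attains the first inequality in Eq.~(\ref{qm}). The constant, on the other hand, is surely not optimal. For comparison, a homogeneous fluid ball whose central pressure equals its energy density has $GM/c^2\simeq0.31\,s$, where $s$ is its proper radius.

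Some energy condition is necessary. Without one, $N$ could be made arbitrarily large inside a ball while the Schwarzschild exterior is kept fixed, and its light-travel radius would tend to zero at fixed mass.

\subsection{Slender Devices}

Suppose that $\Sigma$ lies within distance $a$ of a curve of length $\lambda>ea$. The curve may be straight, bent or closed. Placing centers along it at spacing $r+a$, one covers $\Sigma$ by at most $1+\lambda/(r+a)$ balls of radius $a+(r+a)/2$. Thus ${\cal V}(r)\le\frac{27}8(r+a)^2(r+a+\lambda)$, and
\[
\frac1{s_{\rm eff}}\ge\frac{16}{27}\int_a^\infty\frac{(y-a)\,dy}{y^2(y+\lambda)}
\ge\frac{16}{27\lambda}\Big(\ln\frac\lambda a-1\Big).
\]
Eqs.~(\ref{hoop}) and (\ref{main}) become
\begin{equation}
\frac{GM}{c^2}\le\frac{476\,\lambda}{\ln(\lambda/a)-1},\qquad
\delta x_{com}\ge L_p\sqrt{\frac{L}{476\,\lambda}\Big(\ln\frac\lambda a-1\Big)} .
\label{rod}
\end{equation}
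For a straight rod, Eq.~(\ref{old}) and the hoop conjecture give only $L_p\sqrt{L/\lambda}$. Eq.~(\ref{rod}) is larger by a factor of order $\sqrt{\ln(\lambda/a)}$. The same logarithm appears in the Newtonian potential of a rod, which suggests that it is optimal, although I have not proved this.

The result also affects the rod of Baez and Olson \cite{bo}. Including vibrations, they estimate $\delta L^2\gtrsim\hbar(L+\lambda)/Mc$, and they reach $L_p$ by taking $GM/c^2\sim\lambda\gtrsim L$. By Eq.~(\ref{rod}), a sufficiently thin rod cannot be that heavy. If their estimate is accepted, such a rod obeys
\[
\delta L\gtrsim L_p\sqrt{(1+L/\lambda)\,\ln(\lambda/a)} .
\]

\subsection{Material Reference Systems}

Ref.~\cite{ac} applied Eq.~(\ref{old}) to the bodies that make up a material reference system \cite{rovelli}. If those bodies are far enough apart to be treated as isolated, Eq.~(\ref{main}) applies to each of them whatever its construction. Making the markers small, or making them thin so that they obstruct less light, raises the lower bound on their spread.

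\subsection{Outlook}

The Theorem is an exact statement of classical general relativity. Eq.~(\ref{main}) adds to it the semi-classical treatment of the center of mass used in Ref.~\cite{ac}. It does not cover protocols that act on the device during the flight of the signal, or measurements referred to a part of the device that moves relative to its center of mass.

On the gravitational side, the best constant in Eq.~(\ref{hoop}) remains unknown, as does whether (D) can be dropped when proper distance is used. Rotating devices, and devices with an external electromagnetic field, fall outside (A)--(C). It would be worthwhile to extend the Theorem to them.

\end{document}
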